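\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\bT}{\mathbf T}
\newcommand{\N}{\mathrm N}
\newcommand{\co}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\p}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\str}{\mathrm{str}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\corank}{corank}

\theoremstyle{plain}
\newtheorem{BigThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\theBigThm}{\Alph{BigThm}}
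\numberwithin{equation}{section}

\begin{document}
\title[Anticyclotomic Selmer ranks of CM elliptic curves]
{Anticyclotomic Selmer ranks of CM elliptic curves at supersingular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Agboola and Howard for the
corank of the $p$-primary Selmer group of a CM elliptic curve in the
anticyclotomic $\Z_p$-tower, when $p$ is inert in the CM field. Apart
from textbook material, the proof uses only the norm relations and the
explicit reciprocity law for elliptic units, and the functional
equations of the twisted $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

The arithmetic of a CM elliptic curve in the anticyclotomic
$\Z_p$-extension of its CM field has an unusual feature when $p$ is
supersingular. As Greenberg observed in \cite[p.~247]{Gr}, the root
numbers of the twisted $L$-functions change sign from each layer to the
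next, and so one expects the rank to jump at every second layer. For
Selmer groups this expectation was confirmed by Agboola and Howard
\cite{AH}. The purpose of this note is to give a more elementary proof
of their theorem.

Throughout, $K$ is an imaginary quadratic field with ring of integers
$\co$, and $E/\Q$ is an elliptic curve with complex multiplication by
$\co$. Its grossencharacter is denoted by $\psi$, and has conductor
$\ff$. We take $p>3$ to be a prime of good reduction such that
$\p=p\co$ is prime. The anticyclotomic $\Z_p$-extension of $K$ is
denoted by $D_\infty$, and its layer of degree $p^n$ by $D_n$.

\begin{BigThm}[Agboola--Howard]\label{T:A}
Let $\ep$ denote the root number of $L(E/\Q,s)$, and $\phi$ the Euler
totient function. For a suitable constant $e\in\Z$ and all sufficiently
large $n$, we have
$$
\corank_{\co_\p}\Sel_{\p^\infty}(E/D_n)
= e+\sum_{1\le k\le n,\ (-1)^k=\ep}\phi(p^k).
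$$
\end{BigThm}

We know of two earlier routes to this result. The proof in \cite{AH}
passes through plus/minus Selmer groups over $D_\infty$. Their ranks are
found from Rubin's results on local units \cite{Ru87a}, Rohrlich's
nonvanishing theorem \cite{Ro}, the Iwasawa theory of Euler systems
\cite{Ru} and Poitou--Tate duality, and a control theorem then leads
back to $D_n$. (See \cite{BKO,BKNO1} for later work on the local theory,
and \cite{BKNO2} for the analogous programme at ramified primes.) The
second route combines Rohrlich's theorem, for derivatives as well as
values, with the Gross--Zagier formula and Kolyvagin's theorem for
modular abelian varieties. It is carried out for Mordell--Weil ranks by
Li and Xu \cite{LX}.

None of the results named in the last paragraph is assumed here. We
quote only the basic properties of elliptic units (Theorem
\ref{T:units}) and the functional equation \eqref{E:fe}, both of which
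are also needed in \cite{AH}. The elliptic units give a cocycle $z$ with
values in the Iwasawa algebra, and we work directly with its
specialisation $z_n$ at the characters of order $p^n$. An argument with
one auxiliary prime shows that if the class of $z_n$ is nonzero, then
the corresponding piece of the Selmer group has dimension one or zero,
according as the central $L$-values vanish or not. A lattice point count
shows that for large $n$ the root number decides between these cases. It
also shows that some $z_n$ is nonzero, and then almost all of them are,
because a nonzero power series has only finitely many zeros.

Several of the ideas are borrowed. The use of elliptic units as a source
of Selmer classes at twists of sign $-1$ goes back to \cite{Gr} and
\cite{Ru87a}, and underlies \cite[Proposition 3.1]{AH}. Our Proposition
\ref{P:strict} is an instance of the general bound
\cite[Theorem 2.2.3]{Ru}. We prove it directly by the one-prime method
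of Thaine \cite{Th} and Rubin \cite{Ru87b}, using a cocycle form of
Kolyvagin's derivative \cite{Ko}; the device of computing the
ramification of the derivative by going up a $\Z_p$-extension is taken
from \cite[Chapter 4]{Ru}. The averaging in \S\ref{S:values} is
Rohrlich's. He bounds the error term by Ridout's $p$-adic form of Roth's
theorem, for which we substitute the trivial inequality
\eqref{E:liouville}.

Our method says nothing about Mordell--Weil ranks, or about the
characteristic ideals which are also studied in \cite{AH}.

\section{Selmer groups}\label{S:selmer}

Fix an embedding $\overline K\subset\C$, and put
$G_K=\Gal(\overline K/K)$, $\Gamma=\Gal(D_\infty/K)$ and
$\Gamma_n=\Gal(D_n/K)$. Write $\sigma_\fb\in\Gamma$ for the Artin symbol
of an ideal $\fb$ prime to $p$. Since $E$ is defined over $\Q$, the
class number of $K$ is one. By class field theory $D_\infty/K$ is
totally ramified at $\p$, and
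$\sigma_{\alpha\co}\mapsto(\alpha/\bar\alpha)^{p+1}$ identifies $\Gamma$
with the group of elements of norm one in $1+p\co_\p$. Hence
\begin{equation}\label{E:cft}
\begin{split}
\sigma_{\alpha\co}\text{ fixes }D_{n-1}
&\iff \alpha^{p+1}\equiv\bar\alpha^{p+1}\pmod{p^n},\\
\sigma_{\alpha\co}=1
&\iff \alpha^{p+1}=\bar\alpha^{p+1}\iff \alpha\co=\bar\alpha\co .
\end{split}
\end{equation}

Let $T=T_p(E)$ and $V=T\otimes\Q$. Then $T$ is free of rank one over
$\co_\p$, and $G_K$ acts on it by a character $\psi_\p$. Choose a
topological generator $\gamma$ of $\Gamma$, and for $n\ge0$ set
$$
\Lambda=\co_\p[[\Gamma]],\qquad
R_n=\Lambda/\Phi_{p^n}(\gamma)\Lambda,\qquad \cK_n=R_n[1/p],
$$
where $\Phi_{p^n}$ is the cyclotomic polynomial. As $K_\p/\Q_p$ is
unramified, $\cK_n$ is a field of degree $\phi(p^n)$ over $K_\p$. Define
$$
\Psi:G_K\to\Lambda^\times,\qquad
\Psi(g)=\psi_\p(g)\cdot(g|_{D_\infty})^{-1}.
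$$
We write $\bT$, $T_n$ and $V_n$ for $\Lambda$, $R_n$ and $\cK_n$ with
$G_K$ acting through $\Psi$. All cocycles will be continuous.

Extend complex conjugation from $\co_\p$ to $\Lambda$ by
$\bar\gamma=\gamma^{-1}$. This involution descends to $R_n$. By the Weil
pairing, $\Psi\overline\Psi=\psi_\p\overline\psi_\p$ is the cyclotomic
character, and so $(x,y)\mapsto x\bar y$ is a perfect equivariant
pairing $T_n\times T_n\to R_n(1)$. At each finite place $v$, cup product
gives local Tate pairings $\langle\ ,\ \rangle_v$ on $H^1(K_v,V_n)$ and
on $H^1(K_v,T_n/p^mT_n)$, with values in $\cK_n$ and $R_n/p^mR_n$. For
global classes $x$ and $y$, the reciprocity law for the Brauer group
reads
\begin{equation}\label{E:recip}
\sum_v\langle x,y\rangle_v=0.
\end{equation}

Let $H^1_f$ denote the Bloch--Kato subgroup, and define
\begin{align*}
\Sel(K,V_n)&=\{s\in H^1(K,V_n)\mid \loc_\p(s)\in H^1_f(K_\p,V_n)\},\\
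\Sel_\str(K,V_n)&=\{s\in H^1(K,V_n)\mid \loc_\p(s)=0\}.
\end{align*}

\begin{Lem}\label{L:basic}
(i) If $v\ne\p$ then $H^1(K_v,V_n)=0$.

(ii) The $\cK_n$-vector space $H^1_f(K_\p,V_n)$ is a line, and is its
own orthogonal complement under $\langle\ ,\ \rangle_\p$.

(iii) We have
$$
\corank_{\co_\p}\Sel_{\p^\infty}(E/D_n)
=\sum_{k=0}^n\phi(p^k)\dim_{\cK_k}\Sel(K,V_k).
$$
\end{Lem}

\begin{proof}
Since $K_\p[\Gamma_n]=\prod_{k\le n}\cK_k$, Shapiro's lemma gives
\begin{equation}\label{E:shapiro}
H^1(D_n,V)=\bigoplus_{k=0}^nH^1(K,V_k),
\end{equation}
and likewise for the semilocal cohomology groups and their subgroups
$H^1_f$. For the self-dual representations $V$ and $V_k$, each group
$H^1_f$ is its own orthogonal complement \cite[Proposition 3.8]{BK}. At
a place $w$ of $D_n$, Kummer theory identifies $H^1_f(D_{n,w},V)$ with
$\Q\otimes\varprojlim E(D_{n,w})/p^m$ \cite[Example 3.11]{BK}. If
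$w\nmid p$ this is zero, whence (i). If $w\mid p$, the logarithm
identifies it with $D_{n,w}$, which is free of rank one over
$K_\p[\Gamma_n]$, whence (ii). Finally, the corank in (iii) is the
$K_\p$-dimension of $\Q\otimes\varprojlim\Sel_{p^m}(E/D_n)$. This is the
subspace of $H^1(D_n,V)$ defined by the local conditions $H^1_f$, and
\eqref{E:shapiro} identifies it with $\bigoplus_{k\le n}\Sel(K,V_k)$.
\end{proof}

Set $H=\Gal(\overline K/K^{\mathrm{ab}})$. As $\Psi$ is trivial on $H$,
every cocycle $G_K\to V_n$ restricts to a homomorphism on $H$.

\begin{Lem}\label{L:H}
A cocycle $x:G_K\to V_n$ is a coboundary if and only if $x(H)=0$.
\end{Lem}

\begin{proof}
Coboundaries clearly vanish on $H$. If $x(H)=0$ then $x(gg')=x(g'g)$ for
all $g,g'\in G_K$, which says that
$$
(\Psi(g')-1)\,x(g)=(\Psi(g)-1)\,x(g').
$$
Because $\Psi\overline\Psi$ is the cyclotomic character, we may fix $g'$
with $\Psi(g')\neq1$ in $\cK_n$, and divide by $\Psi(g')-1$.
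\end{proof}

\section{Elliptic units}\label{S:units}

Write $K(\mathfrak m)$ for the ray class field of $K$ modulo
$\mathfrak m$. After choosing an invariant differential on $E$, we view
the dual exponential as a $\Gamma_n$-equivariant map
$\exp^*:H^1(D_{n,\p},V)\to D_{n,\p}$. Its kernel is
$H^1_f(D_{n,\p},V)$. The following classical theorem is all that we need
to know about elliptic units.

\begin{Thm}\label{T:units}
There are a finite set $S$ of primes of $K$, containing the divisors of
$6p\ff$, and classes
$$
c_n\in H^1(D_n,T),\qquad c_{n,\fq}\in H^1(D_nK(\fq),T)
\qquad(n\ge0,\ \fq\notin S),
$$
which are unramified outside $S$, are compatible under corestriction as
$n$ varies, and have the following properties.

(i) The corestriction of $c_{n,\fq}$ to $D_n$ is
$(1-\psi(\fq)\N\fq^{-1}\sigma_\fq^{-1})\,c_n$.

(ii) The element $a_n=\exp^*(\loc_\p c_n)$ lies in $D_n$. For every
nontrivial character $\chi:\Gamma_n\to\C^\times$ there is a constant
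$C_\chi\ne0$ such that
$$
\sum_{\sigma\in\Gamma_n}\chi(\sigma)\,a_n^\sigma
=C_\chi\, L(\overline\psi\chi,1).
$$
\end{Thm}

\begin{Rem}
To match this with the literature, fix an ideal $\fa\ne\co$ prime to
$6p\ff$ and a nonzero $t\in H^1(E(\C),\Z)\subset T(-1)$, and let $S$
consist of the divisors of $6p\ff\fa$. Take the elliptic units attached
to $\fa$ in $K(p^m\ff)$ and $K(p^m\ff\fq)$ \cite[\S15.5]{Ka}, tensor
their Kummer classes modulo $p^m$ with $t$, corestrict, and let
$m\to\infty$. This defines $c_n$ and $c_{n,\fq}$, and (i) is the norm
relation \cite[II.2.5]{dS}. Part (ii) is the explicit reciprocity law of
Coates and Wiles \cite{CW,Wi}, in the form of
\cite[Proposition 15.9]{Ka} with $r=1$ (see also
\cite[Theorem 5.1]{PR}). The constant $C_\chi$ is a nonzero period
factor times a number $\N\fa-\xi$ with $|\xi|=\N\fa^{1/2}$. \qed
\end{Rem}

By Shapiro's lemma, the sequences $(c_n)$ and $(c_{n,\fq})$ define
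classes $z\in H^1(K,\bT)$ and $z^{\fq}\in H^1(K(\fq),\bT)$, unramified
outside $S$. If $\varphi\in G_K$ is an arithmetic Frobenius element at
$\fq$, then (i) becomes
\begin{equation}\label{E:norm}
\cores_{K(\fq)/K}(z^\fq)=(1-\N\fq^{-1}\Psi(\varphi))\,z.
\end{equation}
We fix a cocycle $G_K\to\Lambda$ representing $z$, and denote it by the
same letter. Let $z_n:G_K\to R_n\subset V_n$ be its reduction. The class
$[z_n]\in H^1(K,V_n)$ is the last component of $c_n$ in
\eqref{E:shapiro}, that is, the image of $c_n$ under the idempotent of
$\Q[\Gamma_n]$ attached to the characters of order $p^n$. Since
$L(\overline\psi\chi,s)=L(\psi\chi^{-1},s)$, part (ii) shows that for
$n\ge1$
\begin{equation}\label{E:criterion}
[z_n]\in\Sel(K,V_n)\iff
L(\psi\chi,1)=0\text{ for all $\chi$ of order $p^n$}.
\end{equation}

\begin{Lem}\label{L:derivative}
Let $M>1$ be a power of $p$, and put $B=R_n/MR_n$. Let $\fq\notin S$ be
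a prime with $\fq\ne\bar\fq$. Fix a decomposition group at $\fq$, with
inertia subgroup $I$ and Frobenius element $\varphi$, and assume that
$\N\fq\equiv1\pmod M$ and that $\Psi(\varphi)=1$ in $B$. If $\tau\in I$
generates the tame quotient of $I$, then there is a cocycle
$\kappa:G_K\to T_n/MT_n$, unramified outside $S\cup\{\fq\}$, such that
$$
\kappa(\tau)=z_n(\varphi)\quad\text{in }B.
$$
\end{Lem}

\begin{proof}
The extension $K(\fq)/K$ is cyclic of degree $(\N\fq-1)/|\co^\times|$,
and is totally ramified at $\fq$. As $p>3$, it has a subextension $F/K$
of degree $M$. Write $g_F$ for the image of $g\in G_K$ in $G=\Gal(F/K)$,
so that $\tau_F$ generates $G$. Put $A=\Lambda/M\Lambda$, and let $g$
act on the group ring $A[G]$ as multiplication by $\Psi(g)g_F$.
Shapiro's lemma identifies $H^1(F,\bT/M\bT)$ with $H^1(K,A[G])$. It
preserves triviality on inertia groups, and it turns corestriction into
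the map induced by the augmentation $\aug:A[G]\to A$. The class
$\cores_{K(\fq)/F}(z^\fq)$ therefore gives a cocycle $c:G_K\to A[G]$
which is unramified outside $S$, and which we may choose so that
$c(I)=0$.

Since $\tau\varphi\in\varphi I$, we have
$\tau_F\,c(\varphi)=c(\tau\varphi)=c(\varphi)$. Thus the $M$
coefficients of $c(\varphi)$ are all equal, and $\aug(c(\varphi))=0$. On
the other hand, by \eqref{E:norm} there is an element $b\in A$ such that
\begin{equation}\label{E:aug}
\aug(c(g))=(1-\Psi(\varphi))\,z(g)+(\Psi(g)-1)\,b
\qquad(g\in G_K).
\end{equation}
Taking $g=\varphi$ gives $(\Psi(\varphi)-1)(b-z(\varphi))=0$ in $A$. Now
$\sigma_\fq\ne1$ by \eqref{E:cft}, so
$\Psi(\varphi)-1=\psi(\fq)\sigma_\fq^{-1}-1$ is not divisible by the
prime element $p$ of $\Lambda$. It is therefore not a zero divisor in
$A$, and we conclude that $b=z(\varphi)$ in $A$.

We now pass from $A[G]$ to $B[G]$. As $\Psi(\varphi)=1$ in $B$, it
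follows from \eqref{E:aug} that the cocycle
$$
g\mapsto(\Psi(g)g_F-1)\,b-c(g)
$$
takes its values in the augmentation ideal $J$ of $B[G]$. Its value at
$\tau$ is $(\tau_F-1)b$. The $B$-module $J/J^2$ is free on $\tau_F-1$,
and $G_K$ acts on it through $\Psi$, so $J/J^2\cong T_n/MT_n$. We take
$\kappa$ to be the reduction of this cocycle modulo $J^2$.
\end{proof}

\begin{Prop}\label{P:strict}
If $[z_n]\neq0$, then $\Sel_\str(K,V_n)=0$.
\end{Prop}

\begin{proof}
Let $s$ be a cocycle representing a class in $\Sel_\str(K,V_n)$. By
Lemma \ref{L:basic}(i), $s$ is locally a coboundary at every place. In
particular it vanishes on the inertia groups outside $S$. After
multiplying by a power of $p$, we may assume that $s$ takes values in
$T_n$ and is trivial in $H^1(K_v,T_n)$ for each $v\in S$. We claim that
\begin{equation}\label{E:key}
z_n(h)\,\overline{s(h)}=0\qquad\text{for all }h\in H.
\end{equation}

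Fix $h\in H$ and a power $M>1$ of $p$, and let $B=R_n/MR_n$. The
$B$-valued functions $\Psi$, $z_n$ and $s$, and the cyclotomic character
modulo $M$, all factor through one finite quotient of $G_K$. The primes
with $\fq\ne\bar\fq$ have density one, so by Chebotarev's theorem some
such $\fq\notin S$ has a Frobenius element $\varphi$ with the same image
as $h$ in this quotient. Since $h\in H$, the hypotheses of Lemma
\ref{L:derivative} hold. Let $\tau$ and $\kappa$ be as in that lemma.

The term $\langle\kappa,s\rangle_v$ vanishes for $v\in S$, where $s$ is
trivial, and for $v\notin S\cup\{\fq\}$, where both classes are
unramified. Hence $\langle\kappa,s\rangle_\fq=0$ by \eqref{E:recip}. The
decomposition group at $\fq$ acts trivially on $T_n/MT_n$ and on
$\mu_M$, and its maximal abelian quotient of exponent $M$ is free over
$\Z/M\Z$ on $\tau$ and $\varphi$. Cup product on $H^1(K_\fq,\Z/M\Z)$ is
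alternating and perfect, and so $\langle\kappa,s\rangle_\fq$ is a unit
multiple of
$$
\kappa(\tau)\overline{s(\varphi)}-\kappa(\varphi)\overline{s(\tau)}
=z_n(\varphi)\overline{s(\varphi)}=z_n(h)\overline{s(h)}\in B.
$$
As $M$ was arbitrary, this proves \eqref{E:key}.

Since $R_n$ is a domain, \eqref{E:key} says that $H$ is the union of the
kernels of the homomorphisms $z_n|_H$ and $s|_H$. The first kernel is
proper by Lemma \ref{L:H}, and no group is the union of two proper
subgroups. Thus $s(H)=0$, and $s$ is a coboundary by Lemma \ref{L:H}.
\end{proof}

\section{Special values}\label{S:values}

Let $N$ be the conductor of $E/\Q$, and $\eta$ the quadratic character
of $K$. We recall that $\psi(\fb)$ generates $\fb$, that
$\psi(\bar\fb)=\overline{\psi(\fb)}$, that every prime ramified in
$K/\Q$ divides $\ff$, and that $\psi(m\co)=\eta(m)m$ for positive
integers $m$ prime to $N$.

Let $\chi$ be a character of $\Gamma$ of order $p^n$, with $n\ge1$. It
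has conductor $\p^{n+1}$. If we put $X=p^{n+1}\sqrt N/(2\pi)$, then
$L^*(\psi\chi,s)=X^s\,\Gamma(s)L(\psi\chi,s)$ is entire, and Hecke's
functional equation takes the form
\begin{equation}\label{E:fe}
L^*(\psi\chi,s)=W_n\,L^*(\psi\chi,2-s),\qquad W_n=(-1)^{n+1}\ep
\end{equation}
(see \cite[p.~247]{Gr} for the sign). Splitting the Mellin integral for
$L^*(\psi\chi,1)$ at its centre of symmetry gives the familiar series
\begin{equation}\label{E:series}
L(\psi\chi,1)=(1+W_n)\sum_{(\fb,p\ff)=1}
\frac{\psi(\fb)\chi(\sigma_\fb)}{\N\fb}\,e^{-\N\fb/X}.
\end{equation}

\begin{Prop}\label{P:values}
For all sufficiently large $n$, the class $[z_n]$ lies in $\Sel(K,V_n)$
if and only if $(-1)^n=\ep$.
\end{Prop}

\begin{proof}
We use \eqref{E:criterion}. If $(-1)^n=\ep$, then $W_n=-1$ and all of
the $L$-values vanish. Otherwise $W_n=1$, and it suffices to show that
the average of the sum in \eqref{E:series}, over the characters $\chi$
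of order $p^n$, has a nonzero limit as $n\to\infty$.

By \eqref{E:cft}, the ideals in the sum with $\sigma_\fb=1$ are the
$m\co$ with $m\geq1$ prime to $pN$. They contribute
$$
\sum_{(m,pN)=1}\frac{\eta(m)}m\,e^{-m^2/X},
$$
which by Abel summation tends to
$L(\eta,1)\prod_{\ell\mid pN}(1-\eta(\ell)/\ell)\ne0$.

The average of $\chi(\sigma_\fb)$ is zero unless $\sigma_\fb$ fixes
$D_{n-1}$. By \eqref{E:cft} again, the contribution of the remaining
ideals is therefore bounded in absolute value by
\begin{equation}\label{E:error}
\sum_{\alpha\in\cB}|\alpha|^{-1}e^{-|\alpha|^2/X},
\end{equation}
where $\cB$ is the set of $\alpha\in\co$ prime to $p$ for which
$\alpha^{p+1}-\bar\alpha^{p+1}$ is a nonzero multiple of $p^n$. We must
show that \eqref{E:error} tends to zero. Note that
\begin{equation}\label{E:liouville}
2|\alpha|^{p+1}\ge p^n\qquad\text{for all }\alpha\in\cB.
\end{equation}
In what follows, constants depend only on $E$ and $p$.

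Put $Y=np^{n/2}$. The terms of \eqref{E:error} with $|\alpha|>Y$ add up
to at most
$$
e^{-Y^2/(2X)}\sum_{\alpha\in\co}e^{-|\alpha|^2/(2X)}
=O(p^ne^{-\delta n^2})
$$
for some $\delta>0$, and this tends to zero.

Cut the disc $|\alpha|\le Y$ into $13n^2$ equal sectors, each of which
has angle less than $1/(2n^2)$. For $\alpha\in\cB$, the residue of
$\alpha/\bar\alpha$ is one of the $p+1$ solutions of $x^{p+1}=1$ in
$\co/p^n\co$. If $\alpha,\beta\in\cB$ lie in the same sector and give
the same residue, then $\alpha\bar\beta-\bar\alpha\beta$ is divisible by
$p^n$ and has absolute value less than $2Y^2/(2n^2)=p^n$. It is
therefore zero. Thus the points of $\cB$ in the disc lie on at most
$13(p+1)n^2$ rays from the origin.

On each of these rays the nonzero points of $\co$ are the positive
integer multiples of a single element $\alpha_0$. Some multiple of
$\alpha_0$ lies in $\cB$, and hence so does $\alpha_0$. By
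\eqref{E:liouville}, the part of the ray inside the disc contributes at
most
$$
|\alpha_0|^{-1}\sum_{1\le m\le Y}\frac1m=O(np^{-n/(p+1)})
$$
to \eqref{E:error}. The whole disc contributes $O(n^3p^{-n/(p+1)})$,
which also tends to zero.
\end{proof}

\section{Ranks}\label{S:ranks}

\begin{Thm}\label{T:final}
Let $n$ be sufficiently large. If $(-1)^n=\ep$, then $\Sel(K,V_n)$ is
one-dimensional over $\cK_n$, with basis $[z_n]$. If $(-1)^n=-\ep$, then
$\Sel(K,V_n)=0$.
\end{Thm}

\begin{proof}
By Proposition \ref{P:values} some class $[z_k]$ lies outside
$\Sel(K,V_k)$, and so is nonzero. Lemma \ref{L:H} then gives an element
$h\in H$ with $z(h)\ne0$ in $\Lambda$. As $\Lambda$ is a unique
factorisation domain, only finitely many of the primes
$\Phi_{p^n}(\gamma)$ divide $z(h)$. For all large $n$ we therefore have
$z_n(h)\ne0$, and so $[z_n]\ne0$. Proposition \ref{P:strict} now shows
that
$$
\loc_\p:\Sel(K,V_n)\to H^1_f(K_\p,V_n)
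$$
is injective. Its target is a line, by Lemma \ref{L:basic}(ii).

If $(-1)^n=\ep$, then $\Sel(K,V_n)$ contains the nonzero class $[z_n]$
by Proposition \ref{P:values}, and so is spanned by it.

If $(-1)^n=-\ep$, then $\loc_\p[z_n]\notin H^1_f(K_\p,V_n)$ by the same
proposition. By Lemma \ref{L:basic}(ii), $\loc_\p[z_n]$ pairs
nontrivially with every nonzero element of this line. But for
$s\in\Sel(K,V_n)$ we have $\langle[z_n],s\rangle_\p=0$, by
\eqref{E:recip} and Lemma \ref{L:basic}(i). Hence $\loc_\p(s)=0$, and so
$s=0$.
\end{proof}

Thus, with finitely many exceptions, the $k$-th term of the sum in Lemma
\ref{L:basic}(iii) is $\phi(p^k)$ when $(-1)^k=\ep$ and is zero
otherwise. Absorbing the exceptions and the term $k=0$ into the constant
$e$, we obtain Theorem \ref{T:A}.

\end{document}
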